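\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\IS}{\mathsf{IS}}
\newcommand{\Wone}{\#\mathsf{W[1]}}
\newcommand{\prob}{\#\textsc{IndSub}(\Phi)}
\newcommand{\ind}[2]{\#\mathsf{IndSub}(\Phi,#1\to #2)}
\newcommand{\cphom}[2]{\#\mathsf{cp}\text{-}\mathsf{Hom}(#1\to #2)}
\newcommand{\sub}[2]{\#\mathsf{Sub}(#1\to #2)}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\hchi}{\hat{\chi}}

\title{Counting Induced Subgraphs:\\ The Algebraic Approach without Prime Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

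\begin{abstract}
We consider the problem $\prob$ of counting the $k$-vertex induced subgraphs that
have a property $\Phi$. D\"orfler, Roth, Schmitt and Wellnitz proved that it is
$\Wone$-hard, even on bipartite inputs, if $\Phi$ distinguishes the biclique
$K_{t,t}$ from the edgeless graph for infinitely many prime powers $t$. We remove
the restriction to prime powers at the cost of a lower-order term. Suppose that
$\Phi$ distinguishes $K_{a,b}$ from the edgeless graph, for any $a\le b$. Then the
problem with $k=a+b$ on bipartite inputs is at least as hard as counting cliques of
size $a-O(a^{0.53})$. No monotonicity is assumed. This gives the tight lower bound
$n^{\Omega(a)}$ under the Exponential Time Hypothesis. For $b$ much larger than $a$,
we identify the least possible exponent exactly under the Strong Exponential Time
Hypothesis. Modulo a fixed prime $p$ the situation is different: there the least
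exponent is proportional to the largest power of $p$ dividing both $a$ and $b$.
\end{abstract}

\section{Introduction}

Counting small patterns in a large graph is a basic task of parameterized counting
complexity~\cite{FG}. Jerrum and Meeks~\cite{JM} introduced a general version of it.
Fix a graph property $\Phi$. The problem $\prob$ takes an $n$-vertex graph $G$ and an
integer $k$, and asks for the number $\ind{k}{G}$ of $k$-vertex sets that induce a
graph satisfying $\Phi$. Exhaustive search needs about $n^k$ steps, and one would like
to know for which $\Phi$ the exponent can be reduced substantially.

Curticapean, Dell and Marx~\cite{CDM} showed that the problem is always either
fixed-parameter tractable or $\Wone$-hard, by a criterion that is difficult to check.
Building on work of Roth and Schmitt~\cite{RS}, D\"orfler, Roth, Schmitt and
Wellnitz~\cite{DRSW} found a sufficient condition for hardness that involves only two
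values of $\Phi$ for each $k$. Write $\IS_k$ for the edgeless graph on $k$ vertices,
and say that $\Phi$ \emph{separates} a $k$-vertex graph $H$ if
$\Phi(H)\neq\Phi(\IS_k)$. Their main theorem states that $\prob$ is $\Wone$-hard on
bipartite inputs if $\Phi$ is computable and separates $K_{t,t}$ for infinitely many
\emph{prime powers} $t$. If these prime powers form a dense set, the Exponential Time
Hypothesis (ETH) also excludes the running time $f(k)\cdot n^{o(k)}$.

Hardness has since been proved for properties closed under taking
subgraphs~\cite{RSW}, under deleting vertices~\cite{FR}, and under deleting
edges~\cite{DMW24}. For the last class, tight bounds on general inputs were obtained
by Curticapean and Neuen~\cite{CN} and by D\"oring, Marx and Wellnitz~\cite{DMW25}.
Further results concern properties that hold on few graphs or avoid many edge
counts~\cite{CN,RSW}, and properties defined by automorphism groups~\cite{CL}. On the
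other hand, Curticapean, D\"oring and Neuen~\cite{CDN} found non-trivial properties
that can be counted in polynomial time, which refutes the general conjecture
of~\cite{DRSW}.

Each of these later hardness results needs information about $\Phi$ on many graphs.
To our knowledge, the two-value criterion is still known only for prime powers, and it
is quoted in that form in~\cite{CN,DMW25}. For a general $t$ one can tile $K_{t,t}$
with copies of $K_{q,q}$, where $q$ is a prime power dividing $t$. The resulting
exponent is only $\Omega(q)$, and for some $t$ all such $q$ are $O(\log t)$.

\paragraph*{Results and techniques}
We show that the criterion needs no arithmetic hypothesis.

\begin{theorem}\label{thm:main}
Let $\Phi$ be a computable graph property with $\Phi(\IS_{2t})\neq\Phi(K_{t,t})$ for
infinitely many positive integers $t$. Then $\prob$ is $\Wone$-hard on bipartite input
graphs. Unless ETH fails, it has no algorithm with running time $f(k)\cdot n^{o(k)}$
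on these graphs, for any function $f$.
\end{theorem}

The density assumption disappears because we prove a lower bound for each $k$
separately, as in~\cite{DMW24}. The real work lies in removing the prime powers, and
we can do so with an asymptotically optimal bound. Let $a_0$ be a sufficiently large
absolute constant, and put
\[
s(a):=\lfloor a/6\rfloor\quad\text{for } a<a_0,\qquad
s(a):=\lfloor a-4a^{0.53}\rfloor\quad\text{for } a\ge a_0 .
\]
The function $s$ is non-decreasing, and $s(a)\ge\lfloor a/6\rfloor$ for all $a$.

\begin{theorem}\label{thm:sharp}
Let $6\le a\le b$, and let $\Phi$ be a graph property that separates $K_{a,b}$.
\begin{enumerate}
\item If $\ind{a+b}{\star}$ can be computed on bipartite graphs in time $O(n^\gamma)$,
where $\gamma\ge2$, then cliques of size $s(a)$ can be counted in arbitrary graphs in
time $O(n^\gamma)$.
\item Assuming ETH, there are absolute constants $\alpha>0$ and $a_1$ such that, if
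$a\ge a_1$, then $\ind{a+b}{\star}$ cannot be computed on bipartite graphs in time
$O(n^{\alpha a})$.
\end{enumerate}
\end{theorem}

The dependence on the smaller side is correct, since induced copies of $K_{a,b}$ in a
bipartite graph can be counted in time $O(n^{a+1})$. In the unbalanced range we can
say exactly how easy a separating property can be. Let $\delta(a)$ be the least degree
of a real polynomial $h$ with
\[
h(0),h(1),\dots,h(a)\in\{0,1\}\qquad\text{and}\qquad h(0)\neq h(a).
\]
Clearly $\delta(a)\le a$. Von zur Gathen and Roche~\cite{GR} proved that
$\delta(a)\ge p-1$ for every prime $p\le a+1$, and their conjecture implies
$\delta(a)\ge a-3$. Sun and Wang~\cite{SW} recently obtained
$\delta(a)\ge a-O(a^{1/3}\log^{2/3}a)$. Under the Strong Exponential Time Hypothesis
(SETH), $\delta(a)$ is the limit of the least exponent as $b\to\infty$.

\begin{theorem}\label{thm:exact}
Let $a\ge10$ and $\varepsilon>0$.
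\begin{enumerate}
\item For every $b>a$ there is a property $\Phi$ separating $K_{a,b}$ for which
$\ind{a+b}{\star}$ can be computed on bipartite graphs in time
$O(n^{\delta(a)+\varepsilon})$.
\item Assume SETH. If $b$ is sufficiently large in terms of $a$ and $\varepsilon$,
then for no property $\Phi$ separating $K_{a,b}$ can $\ind{a+b}{\star}$ be computed on
bipartite graphs in time $O(n^{\delta(a)-\varepsilon})$.
\end{enumerate}
\end{theorem}

Bicliques can be replaced by many other graphs. A \emph{twin set} is a set of vertices
that all have the same neighborhood.

\begin{corollary}\label{cor:twins}
Let $a\ge6$, and let $\Phi$ separate a $k$-vertex graph $H$. Suppose that
\begin{enumerate}
\item $V(H)$ can be partitioned into twin sets of size at least $a$, or
\item $H$ is bipartite, one side can be partitioned into twin sets of size at least
$a$, and the other side contains a twin set of size $a$.
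\end{enumerate}
Then both conclusions of Theorem~\ref{thm:sharp} hold for $\ind{k}{\star}$ on general
inputs. If $H$ is bipartite, they hold on bipartite inputs.
\end{corollary}

We also obtain a tight classification, on bipartite inputs, of the
\emph{edge-monotone} properties, that is, those preserved by edge deletion. Let
$\beta_\Phi(k)$ be the largest $a\le k/2$ such that $\Phi$ separates $K_{a,k-a}$, and
let $\beta_\Phi(k)=0$ if there is none.

\begin{corollary}\label{cor:monotone}
Let $\Phi$ be computable and edge-monotone. On bipartite inputs, $\prob$ can be solved
in time $f(k)\cdot n^{\beta_\Phi(k)+O(1)}$ for a computable $f$, and it is
$\Wone$-hard if $\beta_\Phi$ is unbounded. Assuming ETH, it cannot be solved on these
inputs in time $O(n^{\alpha\beta_\Phi(k)})$ for any fixed $k$ with
$\beta_\Phi(k)\ge a_1$.
\end{corollary}

This differs from the classification on general inputs. For instance, having no vertex
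adjacent to all others is hard in general~\cite{DMW24}, but has $\beta_\Phi\le1$.
Finally, the appendix shows that divisibility does matter for counting modulo a prime
$p$. There the least exponent of a property separating $K_{a,b}$ is $\Theta_p(q)$
under randomized ETH, where $q$ is the largest power of $p$ dividing both $a$ and $b$.

Our proofs use the \emph{alternating enumerator}
\[
\hchi(\Phi,H):=\sum_{S\subseteq E(H)}(-1)^{|S|}\,\Phi(H[S]),
\]
where $H[S]$ is the graph with vertices $V(H)$ and edges $S$. By~\cite{DRSW}, hardness
follows once we find a graph $H$ that contains a large biclique and has
$\hchi(\Phi,H)\ne0$. For a power $t$ of a prime $p$, they show that
$\hchi(\Phi,K_{t,t})\equiv\pm1 \pmod p$, using an argument of Rivest and
Vuillemin~\cite{RV}. For other $t$ this enumerator can vanish. The following example
is in the spirit of Illies' counterexample~\cite{Illies} to the Rivest--Vuillemin
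conjecture.

\begin{example}\label{ex:six}
Let $\Phi$ hold exactly on $\IS_{12}$ and on the graphs $K_{1,1}$, $K_{1,2}$,
$K_{2,2}$, $K_{2,6}$, $K_{3,3}$, each padded with isolated vertices to $12$ vertices.
Then $\Phi$ separates $K_{6,6}$. Counting the copies of these six graphs in $K_{6,6}$
gives
\[
\hchi(\Phi,K_{6,6})=1-36+180+225+30-400=0 .
\]
\end{example}

We therefore do not try to name the graph $H$. Instead, we assume that the enumerator
vanishes on \emph{all} subgraphs of $K_{a,b}$ that contain $K_{s,s}$, and study the
value $F(i,j)$ of $\Phi$ on $K_{i,j}$ padded with isolated vertices. The key step,
Lemma~\ref{lem:step}, shows that $F(i+p,j)=F(i,j)$ for every prime $p>s$, provided
that $j\ge p-1$. It combines the fixed-point congruence of~\cite{RV,DRSW} on one side
of the biclique with the argument of von zur Gathen and Roche~\cite{GR} on the other
side. The conclusion is an equality of Boolean values, so it can be used for several
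primes at once. Two primes and the theorem of Fine and Wilf~\cite{FW} already give
$s=\lfloor a/6\rfloor$. Many primes close to $a$, together with a separate argument
for parity, give $s=a-O(a^{0.53})$.

Some of these ingredients have been used for related purposes. Periods coming from
different primes were combined by Sun et al.~\cite{SSW} in the study of symmetric
Boolean functions. The distribution of primes was applied to evasiveness by Babai et
al.~\cite{BBKN}. Changing the edges between two twin sets inside a larger graph is an
idea of Focke and Roth~\cite{FR}, who use bicliques with sides of prime size.

Section~\ref{sec:enum} contains the combinatorial argument, and
Section~\ref{sec:reduction} gives a short form of the reduction of~\cite{DRSW}.
Section~\ref{sec:apply} proves the results stated above.

\section{Preliminaries}

Intervals $[u,v]$ consist of integers. A function $g$ on an interval has
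\emph{period} $d$ if $g(x)=g(x+d)$ whenever both arguments lie in the interval. We use
two results from the literature on periods and primes.

\begin{fact}[Fine and Wilf~\cite{FW}]\label{fact:fw}
If a function on an interval of at least $d+d'$ integers has periods $d$ and $d'$,
then it has period $\gcd(d,d')$.
\end{fact}

\begin{fact}[Kumchev~\cite{Kumchev}]\label{fact:primes}
There is a constant $c>0$ such that the following holds for all sufficiently large
real $x$. If $(x+1)^{0.53}\le y\le x/2$ and $1\le m\le(\log x)^2$, then every residue
class coprime to $m$ contains at least $cy/(\varphi(m)\log x)$ primes $p$ with
$x-y<p\le x$. Here $\varphi$ is Euler's function.
\end{fact}

Fact~\ref{fact:primes} is the special case of~\cite[Theorem~1]{Kumchev} in which the
moduli are at most $(\log x)^2$; the error term there saves any fixed power of
$\log x$. It is needed only for the sharp value of $s(a)$. Theorem~\ref{thm:main}
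requires nothing beyond Bertrand's postulate.

\subsection{Graph theory}

Graphs are finite, simple and undirected. A \emph{graph property} is a
$\{0,1\}$-valued function on graphs that is invariant under isomorphism. The graphs
$H[S]$ with $S\subseteq E(H)$ are the \emph{edge-subgraphs} of $H$. For a vertex set
$X$, we write $G[X]$ for the induced subgraph. The number of subgraphs of $G$
isomorphic to $H$ is denoted by $\sub{H}{G}$.

An \emph{$H$-colored} graph is a graph $G$ together with a homomorphism
$c\colon G\to H$. If $H$ is bipartite, so is $G$. We write $\cphom{H}{G}$ for the
number of \emph{color-prescribed} homomorphisms, that is, homomorphisms
$h\colon H\to G$ with $c(h(v))=v$ for all $v$.

For disjoint sets $C,T\subseteq E(H)$, M\"obius inversion gives
\begin{equation}\label{eq:mobius}
\sum_{S\subseteq T}(-1)^{|S|}\,\Phi(H[C\cup S])
=\sum_{C'\subseteq C}(-1)^{|C'|}\,\hchi(\Phi,H[C'\cup T]).
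\end{equation}
Indeed, for $C''\subseteq C$ and $S\subseteq T$, the coefficient of
$\Phi(H[C''\cup S])$ on the right is
$(-1)^{|S|}\sum_{C''\subseteq C'\subseteq C}(-1)^{|C'\setminus C''|}$, which vanishes
unless $C''=C$. Taking $T=\emptyset$ and summing over the $k$-vertex induced subgraphs
of $G$ yields the known expansion
\begin{equation}\label{eq:subexp}
\ind{k}{G}=\sum_H(-1)^{|E(H)|}\,\hchi(\Phi,H)\cdot\sub{H}{G},
\end{equation}
where $H$ ranges over the isomorphism types of $k$-vertex graphs.

\subsection{Parameterized counting complexity}

A problem with parameter $k$ is \emph{fixed-parameter tractable} if it can be solved
in time $f(k)\cdot n^{O(1)}$ for a computable $f$. It is \emph{$\Wone$-hard} if
counting $\ell$-cliques reduces to it by a parameterized Turing reduction~\cite{FG}.
When $k$ is fixed, the constants in $O(\cdot)$ may depend on $k$. We use the following
known statements.
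\begin{itemize}
\item ETH implies that there are $\alpha_0>0$ and $\ell_0$ such that, for each
$\ell\ge\ell_0$, the existence of an $\ell$-clique cannot be decided in time
$O(n^{\alpha_0\ell})$~\cite{CHKX,DMW24}.
\item By the sparsification lemma~\cite{IPZ}, SETH implies the following. For every
$\eta>0$ there is an integer $c$ such that satisfiability of CNF formulas with $N$
variables and at most $cN$ clauses cannot be decided in time $O(2^{(1-\eta)N})$.
\item If $H$ has a vertex cover of size $\tau\ge1$, then $\sub{H}{G}$ can be computed
in time $f(|V(H)|)\cdot n^{\tau+1}$ for a computable $f$~\cite{CDM}.
\end{itemize}

\section{Alternating enumerators and bicliques of arbitrary size}\label{sec:enum}

Let $A$ and $B$ be sets of sizes $a$ and $b$. Throughout this section, $\Psi$ is a
$\{0,1\}$-valued function on the subsets of $A\times B$ that is invariant under the
group $\Sym(A)\times\Sym(B)$ of permutations of the two sides. Thus
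\[
F(i,j):=\Psi(A'\times B')\qquad(A'\subseteq A,\ B'\subseteq B,\ |A'|=i,\ |B'|=j)
\]
is well defined, and $F(0,j)=F(i,0)=\Psi(\emptyset)$. For disjoint
$C,T\subseteq A\times B$, put
\[
D(C,T):=\sum_{S\subseteq T}(-1)^{|S|}\,\Psi(C\cup S).
\]
We call $\Psi$ \emph{$(s,r)$-flat} if $D(C,P\times Q)=0$ for all $P\subseteq A$ with
$|P|\ge s$, all $Q\subseteq B$ with $|Q|\ge r$, and all $C$ disjoint from $P\times Q$.
Our goal is to show that a flat function has $\Psi(\emptyset)=\Psi(A\times B)$. We
begin with the fixed-point congruence of~\cite{RV,DRSW}.

\begin{lemma}\label{lem:fixed}
Let $p$ be a prime, and let $\Gamma\le\Sym(A)\times\Sym(B)$ be a $p$-group that leaves
the sets $C$ and $T$ invariant. Then
\[
D(C,T)\equiv\sum_{\substack{S\subseteq T\\ S\text{ is $\Gamma$-invariant}}}
(-1)^{|S|}\,\Psi(C\cup S)\pmod p .
\]
\end{lemma}
\begin{proof}
The summand of $D(C,T)$ is constant on each orbit of $\Gamma$ on the subsets of $T$.
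Every orbit with more than one element has size divisible by $p$.
\end{proof}

The next lemma is the main step. Its subject is a rectangle with sides $p$ and $p-1$,
on which no $p$-group acts transitively when $p>2$.

\begin{lemma}\label{lem:step}
Let $\Psi$ be $(s,s)$-flat, and let $p>s$ be a prime. Then
\begin{align*}
F(i+p,j)&=F(i,j)&&\text{for } 0\le i\le a-p \text{ and } p-1\le j\le b,\\
F(i,j+p)&=F(i,j)&&\text{for } p-1\le i\le a \text{ and } 0\le j\le b-p.
\end{align*}
\end{lemma}
\begin{proof}
By symmetry it suffices to prove the first statement. Choose disjoint sets
$A_0,P\subseteq A$ of sizes $i$ and $p$, and a set $B_0\subseteq B$ of size $j$. For
$L\subseteq B_0$, the value
\[
g(|L|):=\Psi\bigl((A_0\times B_0)\cup(P\times L)\bigr)
\]
depends only on $|L|$. We have $g(0)=F(i,j)$ and $g(j)=F(i+p,j)$, so it is enough to
show that $g$ is constant on $[0,j]$.

Let $0\le\ell\le j-p+1$, and choose disjoint sets $L,Q\subseteq B_0$ of sizes $\ell$
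and $p-1$. Put $C=(A_0\times B_0)\cup(P\times L)$. Since $|P|,|Q|\ge s$, flatness gives
$D(C,P\times Q)=0$. Let $\Gamma$ be generated by a $p$-cycle on $P$. It leaves $C$
invariant, and the invariant subsets of $P\times Q$ are the sets $P\times L'$ with
$L'\subseteq Q$. By Lemma~\ref{lem:fixed},
\[
0\equiv\sum_{x=0}^{p-1}(-1)^{px}\binom{p-1}{x}\,g(\ell+x)
\equiv\sum_{x=0}^{p-1}g(\ell+x)\pmod p ,
\]
because $\binom{p-1}{x}\equiv(-1)^x\equiv(-1)^{px}\pmod p$. A sum of $p$ numbers from
$\{0,1\}$ is divisible by $p$ only if all of them are equal. Hence $g$ is constant on
$[\ell,\ell+p-1]$. These intervals cover $[0,j]$, and consecutive ones intersect.
Therefore $g$ is constant.
\end{proof}

To reach the sharp bound we will use only primes close to $a$. These are all odd, so
one further relation is needed when both sides have even size.

\begin{lemma}\label{lem:double}
Let $\Psi$ be $(s,s)$-flat, and let $p\ge11$ be a prime with
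$s\le2p\le\min\{a,b\}$. Then $F(2p,2p)=\Psi(\emptyset)$.
\end{lemma}
\begin{proof}
Choose disjoint sets $P_1,P_2\subseteq A$ and disjoint sets $Q_1,Q_2\subseteq B$, all
of size $p$. For $Z\subseteq\{1,2\}^2$, put $S_Z=\bigcup_{(u,v)\in Z}P_u\times Q_v$,
and let
\[
\Sigma:=\sum_{Z\subseteq\{1,2\}^2}(-1)^{|Z|}\,\Psi(S_Z).
\]
Let $T=(P_1\cup P_2)\times(Q_1\cup Q_2)$, and let $\Gamma$ be generated by four
$p$-cycles, one on each of the four sets. The invariant subsets of $T$ are the sets
$S_Z$, and $|S_Z|=p^2|Z|$ has the parity of $|Z|$. Flatness and Lemma~\ref{lem:fixed}
give $\Sigma\equiv D(\emptyset,T)=0\pmod p$. There are eight terms of each sign, so
$|\Sigma|\le8<p$. Hence $\Sigma=0$.

Exchanging $P_1$ with $P_2$, and exchanging $Q_1$ with $Q_2$, generate a group of
order four that preserves the summands of $\Sigma$. The only sets $Z$ fixed by this
group are $\emptyset$ and $\{1,2\}^2$, and all other orbits have even size. Thus
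$0=\Sigma\equiv\Psi(\emptyset)+F(2p,2p)\pmod2$, and the two values are equal.
\end{proof}

\begin{proposition}\label{prop:flat}
Let $6\le a\le b$. If $\Psi$ is $(s(a),s(a))$-flat, then
$\Psi(A\times B)=\Psi(\emptyset)$.
\end{proposition}
\begin{proof}
Suppose first that $a<a_0$, and let $s=\lfloor a/6\rfloor$. By Bertrand's postulate
there are primes $p,p'$ with $s<p\le2s<p'\le4s$. By Lemma~\ref{lem:step}, the function
$F(\star,b)$ on $[0,a]$ has periods $p$ and $p'$. Since $p+p'\le a$, it is constant by
Fact~\ref{fact:fw}. Thus $F(a,b)=F(0,b)=\Psi(\emptyset)$. This argument does not use
the upper bound on $a$.

Now let $a\ge a_0$, and put $y=\lceil a^{0.53}\rceil$ and $s=a-3y$. Then $s\ge s(a)$,
so $\Psi$ is $(s,s)$-flat. Let $W$ be the set of primes $p$ with $a-3y<p\le a-2y$.

We claim that the greatest common divisor $m$ of the differences of elements of $W$
equals $2$. Fact~\ref{fact:primes}, with $x=a-2y$ and modulus $1$, gives
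$|W|\ge cy/\log a$. All elements of $W$ are congruent modulo $m$, so $m(|W|-1)<y$ and
hence $m=O(\log a)$. We may therefore apply Fact~\ref{fact:primes} again, now with
modulus $m$. It shows that $W$ meets every residue class coprime to $m$, which forces
$\varphi(m)=1$. As $m$ is even, the claim follows.

Let $p_1=\max W$, and put $I=[p_1,a]$ and $J=[p_1,b]$. Both intervals contain more
than $2y$ integers. Fix $j\in J$, let $p<p'$ be elements of $W$, and put $d=p'-p$. If
$i$ and $i+d$ lie in $I$, then $i-p\ge0$ and $j\ge p'$. Two applications of
Lemma~\ref{lem:step} give
\[
F(i,j)=F(i-p,j)=F(i-p+p',j)=F(i+d,j).
\]
So every such difference $d$ is a period of $F(\star,j)$ on $I$. All of these
differences are smaller than $y$. Repeated use of Fact~\ref{fact:fw} shows that
$F(\star,j)$ has period $m=2$ on $I$. In the same way, $F(i,\star)$ has period $2$ on
$J$ for each $i\in I$. Consequently, on $I\times J$ the value $F(i,j)$ depends only on
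the parities of $i$ and $j$.

It remains to evaluate $F$ once in each parity class. Lemma~\ref{lem:step} gives
\[
F(p_1,j)=F(0,j)=\Psi(\emptyset)\quad(j\in J),\qquad
F(i,p_1)=F(i,0)=\Psi(\emptyset)\quad(i\in I).
\]
Since $p_1$ is odd, this settles the three classes with an odd entry. For the last
class, Fact~\ref{fact:primes} with $x=a/2$ provides a prime $p_2$ with
$a-2y<2p_2\le a$. Then $2p_2$ lies in $I$ and in $J$, and
$F(2p_2,2p_2)=\Psi(\emptyset)$ by Lemma~\ref{lem:double}. Thus $F$ equals
$\Psi(\emptyset)$ on all of $I\times J$, in particular at $(a,b)$.
\end{proof}

If $\Psi$ is not $(s,s)$-flat, then its multilinear polynomial has degree at least
$s^2$. So every function of $t\times t$ Boolean matrices that is invariant under row
and column permutations, and that differs on the all-zero and the all-one matrix, has
degree $t^2-O(t^{1.53})$. This is an asymptotic form of the Rivest--Vuillemin
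conjecture for this group action.

When one side is much larger than the other, we can choose the primes so large that
congruences become equations.

\begin{proposition}\label{prop:long}
Let $a,r\ge1$ and $b\ge6\max\{r,2^a\}$. If $\Psi$ is $(\delta(a),r)$-flat, then
$\Psi(A\times B)=\Psi(\emptyset)$.
\end{proposition}
\begin{proof}
Put $\delta=\delta(a)$ and $M=\max\{r,2^a\}$. Let $p>M$ be a prime, and let
$0\le j\le b-p$. Choose disjoint sets $B_0,Q\subseteq B$ of sizes $j$ and $p$, and
define
\[
g(|L|):=\Psi\bigl((A\times B_0)\cup(L\times Q)\bigr)\qquad(L\subseteq A).
\]
For $0\le\ell\le a-\delta$, choose disjoint sets $L,P\subseteq A$ of sizes $\ell$ and
$\delta$, and put $C=(A\times B_0)\cup(L\times Q)$. Flatness gives $D(C,P\times Q)=0$.
Lemma~\ref{lem:fixed}, applied with a $p$-cycle on $Q$, yields
\[
\sum_{x=0}^{\delta}(-1)^x\binom{\delta}{x}\,g(\ell+x)\equiv0\pmod p .
\]
The left side has absolute value at most $2^\delta<p$, so it is zero. Hence all
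differences of $g$ of order $\delta$ vanish, and $g$ agrees on $[0,a]$ with a
polynomial of degree less than $\delta$. The definition of $\delta(a)$ now forces
$g(0)=g(a)$, that is, $F(a,j)=F(a,j+p)$.

Thus every prime $p>M$ is a period of $F(a,\star)$ on $[0,b]$. Choose primes with
$M<p\le2M<p'\le4M$. By Fact~\ref{fact:fw}, the function $F(a,\star)$ is constant, so
$F(a,b)=F(a,0)=\Psi(\emptyset)$.
\end{proof}

We now return to graphs. Let $A$ and $B$ be disjoint twin sets of a graph $H$ with all
edges between them present, and identify these edges with $A\times B$. Put
$C_0=E(H)\setminus(A\times B)$. Every element of $\Sym(A)\times\Sym(B)$ is an
automorphism of $H[C_0]$, so
\begin{equation}\label{eq:psi}
\Psi(S):=\Phi(H[C_0\cup S])
\end{equation}
is a function of the kind studied above.

\begin{lemma}\label{lem:witness}
If the function in~\eqref{eq:psi} is not $(s,r)$-flat, then $H$ has an edge-subgraph
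$H'$ that contains $K_{s,r}$ and satisfies $\hchi(\Phi,H')\ne0$. In particular, if
$|A|,|B|\ge a\ge6$ and $\Phi(H)\ne\Phi(H[C_0])$, then such an $H'$ exists with
$s=r=s(a)$.
\end{lemma}
\begin{proof}
Suppose that $D(C,P\times Q)\neq0$, where $|P|\ge s$ and $|Q|\ge r$.
Apply~\eqref{eq:mobius} with $C_0\cup C$ in place of $C$ and with $T=P\times Q$. Some
term on the right is non-zero, and its graph contains all edges of $P\times Q$. The
second statement follows from Proposition~\ref{prop:flat}, applied with the smaller of
the two sets as first side, since $s(\star)$ is non-decreasing.
\end{proof}

\section{The main reduction: From colored bicliques to induced subgraphs}
\label{sec:reduction}

The two lemmas of this section are essentially those of~\cite[Sections~4 and~5]{DRSW}.
We include short proofs, since we need them for graphs that are not edge-transitive.

\begin{lemma}\label{lem:reduction}
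Let $H$ be a $k$-vertex graph with $\hchi(\Phi,H)\neq0$, and let $K$ be a subgraph of
$H$. Given $H$, $K$, the number $\hchi(\Phi,H)$ and a $K$-colored graph $G$ with $n$
vertices, one can compute $\cphom{K}{G}$ in time $f(k)\cdot n^2$ with at most $f(k)$
queries to $\ind{k}{\star}$, where $f$ is computable. Each query is $H$-colored and
has at most $n+k$ vertices. The same holds for counting modulo a prime that does not
divide $\hchi(\Phi,H)$.
\end{lemma}
\begin{proof}
Add to $G$ one vertex of each color in $V(H)\setminus V(K)$. For every edge
$uv\in E(H)\setminus E(K)$, join all vertices of color $u$ to all vertices of color
$v$. The resulting graph $G'$ is $H$-colored, and $\cphom{H}{G'}=\cphom{K}{G}$.

For $U\subseteq V(H)$ and $S\subseteq E(H)$, let $G'_{U,S}$ consist of the vertices
with color in $U$ and those edges between them whose pair of colors lies in $S$. We
claim that
\begin{equation}\label{eq:ie}
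\sum_{U\subseteq V(H)}\ \sum_{S\subseteq E(H)}(-1)^{k-|U|+|S|}\,\ind{k}{G'_{U,S}}
=\hchi(\Phi,H)\cdot\cphom{H}{G'}.
\end{equation}
Consider the contribution of a $k$-vertex set $X\subseteq V(G')$ to the left side.
The sum over $U$ cancels it unless $X$ contains each color exactly once. In that case,
let $E_X\subseteq E(H)$ be the set of color pairs of the edges of $G'[X]$. The
contribution is then
\[
\sum_{S\subseteq E(H)}(-1)^{|S|}\,\Phi(H[S\cap E_X]).
\]
If some edge $e$ of $H$ is missing from $E_X$, then the terms cancel in pairs that
differ in $e$. Otherwise $X$ is the image of a unique color-prescribed homomorphism,
and it contributes $\hchi(\Phi,H)$. This proves~\eqref{eq:ie}. Dividing by
$\hchi(\Phi,H)$ completes the algorithm.
\end{proof}

\begin{lemma}\label{lem:clique}
Given $\ell\ge1$ and an $n$-vertex graph $G$, one can construct in time
$O(\ell^2n^2)$ a $K_{\ell,\ell}$-colored graph $G'$ with $2\ell n$ vertices such that
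$\cphom{K_{\ell,\ell}}{G'}$ is the number of $\ell$-cliques of $G$.
\end{lemma}
\begin{proof}
Order $V(G)$ linearly. For $1\le i\le\ell$, the $i$-th left color class consists of
vertices $u_{i,v}$ and the $i$-th right color class of vertices $w_{i,v}$, where
$v\in V(G)$. Join $u_{i,v}$ to $w_{i,v}$. For every $i<i'$ and every edge $vv'$ of $G$
with $v<v'$, join $u_{i,v}$ to $w_{i',v'}$ and join $w_{i,v}$ to $u_{i',v'}$. A
color-prescribed homomorphism must select the same vertex $v_i$ of $G$ in the two
classes with index $i$. The remaining edges of $K_{\ell,\ell}$ then require exactly
that $v_1<\dots<v_\ell$ form a clique.
\end{proof}

\section{Separating properties on bipartite graphs}\label{sec:apply}

We first combine the two preceding sections to obtain the lower bounds.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Apply Lemma~\ref{lem:witness} to $K_{a,b}$ and its two sides. We obtain a bipartite
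graph $H'$ with $a+b$ vertices that contains $K_{s(a),s(a)}$ and has
$\hchi(\Phi,H')\neq0$. By Lemmas~\ref{lem:clique} and~\ref{lem:reduction}, cliques of
size $s(a)$ can be counted in time $O(n^2)$ with $O(1)$ queries to
$\ind{a+b}{\star}$. The queries have $O(n)$ vertices, and they are bipartite because
they are $H'$-colored. This proves the first statement.

For the second, put $\alpha=\alpha_0/7$. Choose $a_1$ so large that
$s(a)\ge\max\{a/7,\ell_0\}$ and $\alpha a\ge2$ for all $a\ge a_1$. An algorithm with
running time $O(n^{\alpha a})$ would count cliques of size $s(a)$ in time
$O(n^{\alpha_0s(a)})$, contrary to ETH.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To count $\ell$-cliques, search for the least $t\ge6\ell$ such that $\Phi$ separates
$K_{t,t}$. By Lemma~\ref{lem:witness}, some edge-subgraph of $K_{t,t}$ contains
$K_{\ell,\ell}$ and has non-zero alternating enumerator. We find it by exhaustive
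search. Both searches terminate and depend only on $\ell$, since $\Phi$ is computable.
Lemmas~\ref{lem:clique} and~\ref{lem:reduction} now give a parameterized Turing
reduction with bipartite queries.

An algorithm with running time $f(k)\cdot n^{o(k)}$ would run in time
$O(n^{\alpha t})$ for $k=2t$ and every sufficiently large fixed $t$. Under ETH, this
contradicts Theorem~\ref{thm:sharp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:twins}]
Between two disjoint twin sets, either all edges are present or none is. A \emph{flip}
passes from one of these states to the other, for two twin sets of size at least $a$.
We transform $H$ into $\IS_k$ by flips.

In the first case, delete the edges between adjacent parts of the partition, one pair
of parts at a time. The parts remain twin sets throughout.

In the second case, let $B_1,\dots,B_m$ be the twin sets that partition one side, and
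let $A$ be the given twin set on the other side $U$. The neighborhood of every vertex
of $U$ is a union of sets $B_i$. If $u\in U\setminus A$, then flips between $A$ and
suitable sets $B_i$ give all vertices of $A$ the neighborhood of $u$. We replace $A$
by $A\cup\{u\}$ and repeat until $A=U$. Further flips then delete all edges. The sets
$B_i$ remain twin sets throughout.

In both cases, all intermediate graphs are bipartite if $H$ is. Since $\Phi$ separates
$H$, some flip changes the value of $\Phi$. Apply Lemma~\ref{lem:witness} to the
larger of the two graphs involved in this flip, and continue as in the proof of
Theorem~\ref{thm:sharp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:monotone}]
The ETH bound is Theorem~\ref{thm:sharp}. Hardness follows as in
Theorem~\ref{thm:main}, by searching for a separated $K_{a,b}$ with
$b\ge a\ge6\ell$.

For the algorithm we use~\eqref{eq:subexp}. If $G$ is bipartite, then only bipartite
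graphs $H$ contribute. Suppose that $H$ has at least one edge and
$\hchi(\Phi,H)\neq0$. Write $H$ as an edge-subgraph of $K_{a,k-a}$ with $a\le k/2$. If
$\Phi$ did not separate $K_{a,k-a}$, then by edge-monotonicity it would be constant on
all edge-subgraphs of $H$, and $\hchi(\Phi,H)$ would vanish. Hence
$a\le\beta_\Phi(k)$, and $H$ has a vertex cover of size at most $\beta_\Phi(k)$. So
every contributing term can be evaluated in the stated time.
\end{proof}

It remains to determine the exact exponent. The algorithm below enumerates a few
distinguished vertices, as do the algorithms in~\cite{CDN}, and saves a factor of $n$
by the matrix multiplication trick of~\cite{EG}. The lower bound adapts the standard
reduction from satisfiability in~\cite{PW}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Put $\delta=\delta(a)$. Since $11\le a+1$, we have $\delta\ge10$ by~\cite{GR}.

\emph{The algorithm.} Let $h$ be a polynomial of degree $\delta$ as in the definition
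of $\delta(a)$. For a bipartite graph $H$ with $a+b$ vertices, let $\nu(H)$ be the
number of its vertices of degree at least $b$. Such a vertex lies on a side with at
most $a$ vertices. As $b>a$, there is at most one such side, and so $\nu(H)\le a$.
Define $\Phi(H)=h(\nu(H))$ for these graphs, and $\Phi=0$ on all other graphs. Since
$\nu(\IS_{a+b})=0$ and $\nu(K_{a,b})=a$, the property $\Phi$ separates $K_{a,b}$.

Write $h(x)=\sum_{i=0}^{\delta}c_i\binom{x}{i}$. For a bipartite graph $G$ we obtain
\[
\ind{a+b}{G}=\sum_{Y\subseteq V(G),\ |Y|\le\delta}c_{|Y|}\cdot M(Y),
\]
where $M(Y)$ counts the sets $X\supseteq Y$ of size $a+b$ in which every vertex of $Y$
has at least $b$ neighbors. For $Z\subseteq Y$, let $n_Z$ be the number of vertices
outside $Y$ whose neighborhood in $Y$ is exactly $Z$. We specify $X$ by choosing some
number of vertices from each of these classes. Whether a choice is admissible depends
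only on these numbers and on $G[Y]$. Thus $M(Y)$ is a sum of $O(1)$ products of
binomial coefficients in the $n_Z$. By inclusion and exclusion, the $n_Z$ are in turn
determined by $G[Y]$ and the numbers of common neighbors of the subsets of $Y$.

It therefore suffices to count the common neighbors of all $\delta$-tuples of
vertices, with repetitions allowed. For each choice of the first $\delta-8$ entries,
these counts form the product of an $n^4\times n$ matrix and an $n\times n^4$ matrix
with entries in $\{0,1\}$. The inner index is a vertex, and it contributes if it is
adjacent to all $\delta$ entries. By a theorem of Coppersmith~\cite{Cop}, for every
$\eta>0$, an $N\times N^{1/4}$ matrix and an $N^{1/4}\times N$ matrix can be
multiplied with $O(N^{2+\eta})$ operations. The total time is thus
$O(n^{\delta+\varepsilon})$.

\emph{The lower bound.} We may assume that $\varepsilon\le1$. Let $c$ be the constant
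that SETH provides for $\eta=\varepsilon/\delta$. Put $r=c\delta^2$, and let
$b\ge6\max\{r,2^a\}$. Suppose that $\Phi$ separates $K_{a,b}$ and admits an algorithm
with running time $O(n^{\delta-\varepsilon})$ on bipartite graphs. By
Proposition~\ref{prop:long} and Lemmas~\ref{lem:witness} and~\ref{lem:reduction}, we
can compute $\cphom{K_{\delta,r}}{\star}$ in time $O(n^{\delta-\varepsilon})$.

Take a CNF formula with $N$ variables and at most $cN$ clauses. By adding unused
variables, we may assume that $\delta^2$ divides $N$. Split the variables into
$\delta$ groups of size $N/\delta$, and the clauses into $r$ groups of size at most
$N/\delta^2$. We build a $K_{\delta,r}$-colored graph as follows.
\begin{itemize}
\item The $i$-th left class consists of the assignments to the $i$-th group of
variables.
\item The $j$-th right class consists of the tuples $(Z_1,\dots,Z_\delta)$ of sets of
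clauses whose union is the $j$-th group of clauses.
\item An assignment in the $i$-th left class is joined to a tuple in the $j$-th right
class if $Z_i$ is exactly the set of clauses of group $j$ that it satisfies.
\end{itemize}
The color-prescribed homomorphisms correspond bijectively to the satisfying
assignments of the formula. Each class has at most $2^{N/\delta}$ vertices, and the
graph can be built in time $2^{2N/\delta}N^{O(1)}$. We thus decide satisfiability in
time $O(2^{(1-\varepsilon/\delta)N})$, which contradicts the choice of $c$.
\end{proof}

\paragraph*{Conclusion}
The criterion of~\cite{DRSW} holds for bicliques of all sizes, with an exponent that
is optimal up to a constant factor under ETH. The biclique that we find is optimal up
to an additive term $O(a^{0.53})$.

We have not determined this additive term. By Example~\ref{ex:six}, it cannot always
be zero. Making it constant for all $a\le b$ would imply $\delta(a)=a-O(1)$, a case of
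the conjecture of von zur Gathen and Roche. Indeed, on bipartite graphs the property
constructed for Theorem~\ref{thm:exact} is a linear combination of functions that each
depend only on the edges incident with at most $\delta(a)$ vertices. Its alternating
enumerator therefore vanishes on every bipartite graph that contains
$K_{\delta(a)+1,\delta(a)+1}$.

Our method also does not decide whether $\Phi(K_k)\ne\Phi(\IS_k)$ forces the exponent
$\Omega(k)$ when $\Phi$ is not edge-monotone. The obstacle is that a flip never
changes the edges inside the two sets involved.

\appendix

\section{Extension to modular counting}

The proof of Theorem~\ref{thm:sharp} uses several primes, and its conclusion fails for
counting modulo one fixed prime $p$. In this setting, \cite{DRSW} treats $K_{t,t}$ for
powers $t$ of $p$. The following theorem covers all bicliques.

\begin{theorem}\label{thm:mod}
Let $p$ be a prime, let $1\le a\le b$, and let $q$ be the largest power of $p$ that
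divides both $a$ and $b$.
\begin{enumerate}
\item If $\Phi$ separates $K_{a,b}$, then some edge-subgraph $H$ of $K_{a,b}$ contains
$K_{q,q}$ and has $\hchi(\Phi,H)\not\equiv0\pmod p$.
\item If $\Phi$ is also edge-monotone, then the same holds with $q$ replaced by the
largest power of $p$ that is at most $a$.
\item There is a property $\Phi$ separating $K_{a,b}$ for which $\ind{a+b}{\star}$ can
be computed modulo $p$, on all graphs, in time $O(n^{(p-1)q+1})$.
\end{enumerate}
\end{theorem}

The first part is a direct extension of~\cite{DRSW}. The second uses monotonicity to
remove the remainders, in the manner of~\cite{DK,CN,DMW25}. The third shows that the
first is tight up to a factor depending on $p$.

\begin{proof}
Let $A$ and $B$ be the sides of $K_{a,b}$, and define $\Psi$ by~\eqref{eq:psi}. For
the first two parts, let $q$ be the relevant power of $p$, and suppose that the
desired graph $H$ does not exist. By~\eqref{eq:mobius}, we then have
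$D(C,P\times Q)\equiv0\pmod p$ whenever $|P|=|Q|=q$.

Let $A'\subseteq A$ and $B'\subseteq B$ have sizes divisible by $q$. We claim that
\begin{equation}\label{eq:tile}
\Psi(C)=\Psi\bigl(C\cup(A'\times B')\bigr)
\end{equation}
for every $C$ that is disjoint from $A'\times B'$ and invariant under
$\Sym(A')\times\Sym(B')$. To see this, partition $A'$ and $B'$ into blocks of size
$q$, and add the products $P\times Q$ of blocks one at a time. A $q$-cycle on $P$ and
a $q$-cycle on $Q$ generate a $p$-group that is transitive on $P\times Q$ and leaves
the current set $C'$ invariant. By Lemma~\ref{lem:fixed},
\[
0\equiv D(C',P\times Q)\equiv\Psi(C')-\Psi\bigl(C'\cup(P\times Q)\bigr)\pmod p .
\]
So the value of $\Psi$ never changes, which proves~\eqref{eq:tile}. Taking
$C=\emptyset$, $A'=A$ and $B'=B$ gives a contradiction in the first part.

In the second part, edge-monotonicity and separation give $\Psi(\emptyset)=1$ and
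$\Psi(A\times B)=0$. Partition $A=A'\cup R$ and $B=B'\cup R'$, where $|A'|$ and $|B'|$
are positive multiples of $q$ and $|R|,|R'|<q$. If $\Psi(S)=1$, then $\Psi$ is $1$ on
every set that can be permuted into $S$. We alternate this observation
with~\eqref{eq:tile}.
\begin{itemize}
\item From $\Psi(\emptyset)=1$ we get $\Psi(A'\times B')=1$.
\item Since $|R'|\le|B'|$, we get $\Psi(A'\times R')=1$, and then $\Psi(A'\times B)=1$.
\item Since $|R|\le|A'|$, we get $\Psi(R\times B)=1$. Adding $A'\times B'$ shows that
$\Psi$ is $1$ on the complement of $A'\times R'$.
\item Since $|R'|\le|B'|$, the function $\Psi$ is also $1$ on the complement of
$A'\times B'$. Adding $A'\times B'$ gives $\Psi(A\times B)=1$, a contradiction.
\end{itemize}

For the third part, let $q_a$ and $q_b$ be the largest powers of $p$ dividing $a$ and
$b$, so that $q=\min\{q_a,q_b\}$. Put $\mu(H)=\sub{K_{q_a,q_b}}{H}$, and let
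$\Phi(H)=1$ if and only if $p$ does not divide $\mu(H)$. Then $\Phi(\IS_{a+b})=0$.
Moreover,
\[
\mu(K_{a,b})=\binom{a}{q_a}\binom{b}{q_b}+\binom{a}{q_b}\binom{b}{q_a},
\]
where the second term is omitted if $q_a=q_b$. By Lucas' theorem, the first term is
not divisible by $p$, and the second, if present, is divisible by $p$. Hence $\Phi$
separates $K_{a,b}$.

By Fermat's little theorem, $\Phi(H)\equiv\mu(H)^{p-1}\pmod p$. It thus suffices to
compute $\sum_X\mu(G[X])^{p-1}$, where $X$ ranges over the vertex sets of size
$k=a+b$. This sum counts the $(p-1)$-tuples of copies of $K_{q_a,q_b}$ in $G$, where a
tuple whose union has $u\le k$ vertices receives the weight $\binom{n-u}{k-u}$.
Grouping the tuples by the isomorphism type $U$ of their union expresses the sum as a
linear combination of $O(1)$ numbers $\sub{U}{G}$. Each $U$ has a vertex cover of size
at most $(p-1)q$, which gives the stated running time.
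\end{proof}

By Lemmas~\ref{lem:reduction} and~\ref{lem:clique}, the first two parts give
reductions from counting $q$-cliques modulo $p$, with bipartite queries of size
$O(n)$. If a graph has a $q$-clique, then deleting each vertex independently with
probability $1/2$ leaves a number of $q$-cliques that is not divisible by $p$ with
probability at least $2^{-q}$~\cite[Lemma~2.1]{WWWY}. As in~\cite{DRSW}, the version
of ETH for randomized algorithms therefore forces the exponent $\Omega(q)$. In
particular, Corollary~\ref{cor:monotone} remains true modulo $p$ under this
hypothesis, with constants that depend on $p$ and with $\mathsf{Mod}_p\mathsf{W[1]}$
in place of $\Wone$.

Finally, let $\mathcal K$ be a set of positive integers. If arbitrarily large powers
of $p$ divide members of $\mathcal K$, then every computable property that separates
$K_{t,t}$ for all $t\in\mathcal K$ is $\mathsf{Mod}_p\mathsf{W[1]}$-hard to count
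modulo $p$. Otherwise these powers are bounded by some $q_0$. Use the construction of
the third part on graphs with $2t$ vertices whenever the largest power of $p$ dividing
$t$ is at most $q_0$, and let the property be false on all other graphs. This gives a
computable property that separates $K_{t,t}$ for all $t\in\mathcal K$ and is
fixed-parameter tractable modulo $p$.

\end{document}
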